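\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\bimod}{\mathbb{B}\mathrm{md}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\kmod}{\mathrm{Mod}_k}
\newcommand{\Bo}{\mathsf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
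\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Higher pullbacks and Shapiro's lemma for cyclic cohomology with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I.~Shapiro proved a version of Shapiro's lemma for cyclic cohomology in monoidal categories, assuming that the functor involved has an exact right adjoint. We remove this assumption, together with those on admissibility, projective objects and the ground field. In this generality the isomorphism becomes the edge map of a spectral sequence built from higher pullbacks of the coefficients. We give a necessary and sufficient condition, degree by degree, for the edge map to be an isomorphism for all algebras, and we characterize the functors for which this holds for all coefficients.
\end{abstract}

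\medskip
{\it 2020 Mathematics Subject Classification.} Monoidal categories (18M05), spectral sequences (18G40), cyclic homology (19D55), Hopf algebras (16T05).

\section{Introduction}
The Hopf-cyclic cohomology of \cite{cm,hkrs} was extended in \cite{hks} to algebras in a monoidal category, with symmetric $2$-contratraces as coefficients. In \cite{s1}, I.~Shapiro gave a derived form of this definition and proved that it is compatible with a change of category. He considers a $(\Cc,\Dc)$-bimodule category $\Nc$ given by an algebra $B$ in $\Dc$ and a monoidal functor $F$ from $\Cc$ to $B$-bimodules. Such an $\Nc$ pushes an algebra $A$ forward and pulls a left exact coefficient $\Fc$ back. The main theorem of that paper \cite[\S4.11]{s1} is an isomorphism
\begin{equation}\label{shapiro}
HC^n_\Cc(A,\Nc^*\Fc)\simeq HC^n_\Dc(\Nc_*A,\Fc).
\end{equation}
It is assumed there that $F$ has an exact right adjoint, that $A$ is admissible, that there are enough projectives, and that the ground field has characteristic $0$. The first assumption is a serious one. For restriction along a Hopf algebra map $H'\to H$ it says that $H$ is projective over $H'$, and for $\Cc=\Dc=\vect$ it says that $B$ is separable.

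Our main result, Theorem \ref{main}, makes none of these assumptions. For any right exact $F$ we construct higher pullbacks $\RR^q\Nc^*\Fc$, with $\RR^0\Nc^*\Fc=\Nc^*\Fc$, and a spectral sequence
$$E_2^{p,q}=HC^p_\Cc(A,\RR^q\Nc^*\Fc)\Longrightarrow HC^{p+q}_\Dc(\Nc_*A,\Fc).$$
We then show that the edge map gives \eqref{shapiro} for all algebras, up to a prescribed degree, \emph{if and only if} the higher pullbacks satisfy an explicit vanishing condition. It is enough to test surjectivity, in the top degree alone, on square-zero extensions of the unit. Over an infinite field, if the condition fails, then there is no natural isomorphism \eqref{shapiro} of any kind in that degree. For a Hopf algebra map $H'\to H$ and a contramodule coefficient $M$, the higher pullbacks are given by $\Ext^q_{H'}(H,M)$, and \eqref{shapiro} holds up to degree $n$ exactly when these vanish for $1\le q\le n$.

In general the higher pullbacks are functors of several variables, which we call lax contratraces. They are ordinary symmetric $2$-contratraces in the rigid, braided and Hopf settings (Proposition \ref{honest}), but Example \ref{many} shows that no bounded number of variables suffices in general. Proposition \ref{cofinal} identifies the functors for which Shapiro's lemma holds with all lax coefficients. For tensor functors between finite tensor categories, Theorem \ref{finite} shows that the exactness assumption of \cite{s1} is necessary if \eqref{shapiro} is to hold for all symmetric $2$-contratraces. If only the left exact ones are allowed, we prove this converse under an additional assumption on the double dual, which we have not been able to remove.

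The closest later work is \cite{s2}. There $F$ is only required to have a right adjoint, an adjunction between naive Hochschild homology categories is constructed, and an $S^1$-equivariant version compatible with Chern characters is predicted. Part (a) of our theorem has the predicted shape, though we do not compare our coefficients with the mixed ones of \cite{s2}. Induction and restriction of Hopf-cyclic coefficients go back to \cite{js}, and spectral sequences for crossed products and Hopf--Galois extensions appear in \cite{gj,ak,st}. Several of our tools are adapted from earlier work. Lax contratraces are a contravariant, non-unital form of functors on Kaledin's cyclic nerve \cite{k1,k2}. The complexes $K_P$ occur in \cite{s1}, and Lemma \ref{absorb} extends Hogancamp's analysis of them \cite{h} to inverse systems. Lemma \ref{squarezero} follows the classical computation for square-zero extensions, cf.\ \cite{g}.

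Our conventions are as follows. The ground ring $k$ is any commutative ring, and all functors are $k$-linear in each variable. Monoidal categories are abelian, with $\ot$ right exact in each variable, and monoidal functors are strong. We suppress associativity constraints and often write $XY$ for $X\ot Y$. Algebras are unital and associative unless stated otherwise. A \emph{cover} is an epimorphism $d:R\to\id$, and one cover \emph{refines} another if it factors through it. For set-theoretic reasons we assume that there is a set $\Sigma$ of covers such that every cover is refined by a member of $\Sigma$. This holds if the category is essentially small or has enough projectives. It also holds in a Grothendieck category with generator $G$: take the covers $\bigoplus_JG\to\id$ with $J\subset\Hom(G,\id)$.

\section{A review of contratraces and bimodules}\label{review}
A \emph{$2$-contratrace} on $\Cc$ is a functor $\Fc:\Cc^{op}\to\kmod$ with natural isomorphisms $\tau_{X,Y}:\Fc(XY)\to\Fc(YX)$ satisfying
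$$\tau_{XY,Z}=\tau_{Y,ZX}\,\tau_{X,YZ}.$$
This forces $\tau_{\id,Z}=Id$. It is \emph{symmetric} if $\tau_{Y,X}\tau_{X,Y}=Id$, and \emph{left exact} if it turns cokernels into kernels. If $\Fc$ is symmetric and $A$ is a possibly non-unital algebra, then $r\mapsto\Fc(A^{\ot r+1})$ is a precocyclic module \cite{hks}. We compute the cyclic cohomology of a precocyclic module from the usual first quadrant bicomplex, with columns $b,-b'$ and rows $1-\lambda,N$; see \cite{loday}.

Write $\bimod_\Cc A$ for the monoidal category of $A$-bimodules in $\Cc$. We use the following facts from \cite[\S\S3, 4.3, 4.4, 4.6]{s1}, where $\Fc$ is a left exact symmetric $2$-contratrace. They are formal, and involve neither projectives nor the nature of $k$.

\begin{enumerate}[(A)]
\item Any map $d:S\to\id$ gives a precocyclic module $C^r(S,\Fc)=\Fc(S^{\ot r+1})$, whose $i$th coface is induced by applying $d$ to the $i$th factor.

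\item For an $A$-bimodule $S$, let $\Fc_A(S)$ be the equalizer of the two maps $\Fc(S)\to\Fc(SA)$ defined by the actions and $\tau$. Then $\Fc_A$ is a left exact symmetric $2$-contratrace on $\bimod_\Cc A$. More generally, $\tau$ induces isomorphisms $\Fc_A(V\ot_BW)\simeq\Fc_B(W\ot_AV)$ obeying the same two identities. If $A'$ is an algebra in $\bimod_\Cc A$, then its bimodules in $\bimod_\Cc A$ and in $\Cc$ form the same monoidal category, and $(\Fc_A)_{A'}\simeq\Fc_{A'}$.

\item Let $V$ be a left and $W$ a right $A$-module. A bimodule map $d:VW\to A$ makes $W\ot_AV$ a non-unital algebra, and its precocyclic module is isomorphic to $C^\bullet(VW,\Fc_A)$. The isomorphism moves the first $W$ to the end; on both sides the cofaces apply $d$ to the successive pairs $VW$ of a cyclic word.
\end{enumerate}

In \cite{s1} an algebra $A$ is called \emph{admissible} if there is a projective bimodule $S$ with a map $d:S\to A$ such that $S\ot_AS\to S\to A\to0$ is exact, the first map being $d\ot Id-Id\ot d$. Its cyclic cohomology is then defined to be that of $C^\bullet(S,\Fc_A)$.

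\begin{definition}
A \emph{$(\Cc,\Dc)$-bimodule} $\Nc$ is the category of left modules over an algebra $B$ in $\Dc$, with $\Cc$ acting through a right exact monoidal functor $F:\Cc\to\bimod_\Dc B$. We let $\Nc_*A$ be $FA$ regarded as an algebra in $\Dc$, and we put $\Nc^*\Fc=\Fc_B\circ F$.
\end{definition}

The admissible bimodules of \cite{s1} are those for which $F$ has an exact right adjoint.

\section{A construction of cyclic cohomology without projectives}

\subsection{Fine coverings}
A \emph{system} in $\Cc$ is an inverse system $X=(X_i)$ over a directed poset; objects are constant systems. Finitely many systems can be reindexed by the product of their posets. Maps, sums, tensor products and covariant functors are then taken levelwise. A functor $T:\Cc^{op}\to\kmod$ is extended by $T(X)=\varinjlim T(X_i)$, and likewise for several variables. Since the diagonal is cofinal, the indices of different arguments may be varied together or separately.

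A \emph{complex} is a non-negatively graded chain complex of systems over one poset. Tensor products and functors of several variables are extended to complexes by totalizing with the Koszul signs, so only finite sums occur. Facts (A) and (C) extend in the same way.

Call a map $f$ of complexes an \emph{equivalence} if $T(f)$ is a quasi-isomorphism for every $T:\Cc^{op}\to\kmod$. Equivalences have the two-out-of-three property. A contravariant functor of several variables sends an equivalence in one argument to a quasi-isomorphism, whatever complexes occupy the other arguments. This is the definition if the others lie in a single degree, and it follows in general by filtering by their total degree. In particular, tensoring with any complex preserves equivalences.

\begin{definition}
A system $X$ is \emph{right fine} if for each $i$ and each cover $R$ there is $j\ge i$ such that the transition map $X_j\to X_i$ factors through $Id\ot d:X_iR\to X_i$. \emph{Left fine} is defined using $RX_i$, and \emph{fine} means both. These words apply to a complex if they apply to all its terms. A \emph{covering} is a complex $P$ with a chain map $d:P\to\id$ that is an epimorphism at every level.
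\end{definition}

Projective objects are fine, since $XR\to X$ and $RX\to X$ are epimorphisms. If $X$ is right fine then so is $YX$ for any system $Y$, and symmetrically on the left. Finite sums of fine systems are fine.

\begin{lemma}\label{exist}
\begin{enumerate}[(i)]
\item There is a fine covering concentrated in degree $0$.
\item If $X$ is a fine system and $A$ is an algebra, then $AXA$ is fine in $\bimod_\Cc A$.
\item For every cover $R$, the sequence $RR\xrightarrow{d\ot Id-Id\ot d}R\to\id\to0$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Order $\Sigma$ totally and $\mathbb{Z}\times\Sigma$ lexicographically. For a finite subset $J\subset\mathbb{Z}\times\Sigma$, let $P_J$ be the ordered product $\bigotimes_{(n,R)\in J}R$. The transition maps apply $d$ to the extra factors. Enlarging $J$ by $(n,R)$ with $n\gg0$, or $n\ll0$, puts any $R\in\Sigma$ on the right, or on the left, of $P_J$. Hence $P$ is fine.

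(ii) Let $S\to A$ be a cover in $\bimod_\Cc A$. Then $R=S\times_A\id$ is a cover in $\Cc$. If $X_j\to X_iR$ lifts the transition map, then the composite
$$X_j\to X_iR\to AX_iS=(AX_iA)\ot_AS$$
extends to a bimodule map on $AX_jA$, and this is the required lift. The other side is the same. Note also that $ARA$ refines $S$, so $\bimod_\Cc A$ inherits our set-theoretic assumption.

(iii) Let $Z=\ker d$. The composite $ZR\to RR\to R$ is the epimorphism $-Id\ot d:ZR\to Z$ followed by the inclusion of $Z$.
\end{proof}

For a covering $P$, let $K_P$ be the total complex of
$$\cdots\to P^{\ot3}\to P^{\ot2}\to P,\qquad\partial=\sum_l(-1)^l\partial_l,$$
where $\partial_l$ applies $d$ to the $l$th factor. With the augmentation $\epsilon:K_P\to\id$ given by $d$, it is again a covering, and it is fine if $P$ is. Let $U_P$ be the cone of $\epsilon$, that is, the total complex of $\cdots\to P^{\ot2}\to P\to\id$.

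\begin{lemma}\label{absorb}
\begin{enumerate}[(i)]
\item Let $P$ be any covering. If $X$ is a right fine complex, then $XK_P\to X$ is an equivalence. If $X$ is left fine, then $K_PX\to X$ is an equivalence.
\item A map $f:P\to P'$ of fine coverings over $\id$ induces an equivalence $K_f:K_P\to K_{P'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show that $T(XU_P)$ is acyclic for every $T$; the second claim is symmetric. By filtering, we may assume that $X$ is a single system in degree $0$. As filtered colimits are exact, we may assume that $P$ is constant. Given $i$, lift a transition map to $s:X_j\to X_iP_0$, where $P_0$ is the degree $0$ term of $P$. Then $s$ is a chain map $X_j\to X_iP$. The maps
$$h=s\ot Id:X_jP^{\ot n}\to X_iP^{\ot n+1}$$
satisfy $\partial_{l+1}h=h\partial_l$, and $\partial_0h$ is the transition map. So $X_jU_P\to X_iU_P$ is null-homotopic, and $\varinjlim H^\bullet T(X_iU_P)=0$.

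(ii) By (i), both $K_PK_P$ and $K_PK_{P'}$ map to $K_P$ by equivalences $Id\ot\epsilon$. Thus $Id\ot K_f$ is an equivalence. The maps $\epsilon\ot Id$ are also equivalences by (i), and $(\epsilon\ot Id)(Id\ot K_f)=K_f(\epsilon\ot Id)$.
\end{proof}

\subsection{Lax contratraces}\label{laxsection}
\begin{definition}
A \emph{lax contratrace} $\Gc$ on $\Cc$ consists of contravariant functors $\Gc(X_0,\dots,X_r)\in\kmod$, one for each $r\ge0$, and natural maps
\begin{align*}
t&:\Gc(X_0,\dots,X_r)\to\Gc(X_1,\dots,X_r,X_0),\\
\mu_i&:\Gc(X_0,\dots,X_iX_{i+1},\dots,X_r)\to\Gc(X_0,\dots,X_r),\quad 0\le i<r,\\
\mu_r&:\Gc(X_rX_0,X_1,\dots,X_{r-1})\to\Gc(X_0,\dots,X_r),\quad r\ge1,
\end{align*}
that satisfy the precocyclic relations
$$\mu_j\mu_i=\mu_i\mu_{j-1}\ \ (i<j),\quad t\mu_i=\mu_{i-1}t\ \ (i\ge1),\quad t\mu_0=\mu_r,\quad t^{r+1}=Id.$$
\end{definition}

Symmetric $2$-contratraces are exactly the lax contratraces in which all the $\mu_i$ are invertible. Indeed, $\Fc$ gives the functors $\Fc(X_0\cdots X_r)$, with $t=\tau$ and $\mu_i=Id$ for $i<r$. Conversely, use the $\mu_i$ with $i<r$ to identify $\Gc(X_0,\dots,X_r)$ with $\Gc(X_0\cdots X_r)$, and let $\tau$ be the map $t$ for $r=1$. The relations $t\mu_i=\mu_{i-1}t$ for $0<i<r$ give $t=\tau_{X_0,X_1\cdots X_r}$ for all $r\geq 1$. The two axioms for $\tau$ are then the relations $t^2\mu_0=\mu_1t$ for $r=2$ and $t^2=Id$ for $r=1$.

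Let $A$ be a complex with an associative product, not necessarily unital. Composing the maps induced by the product with the $\mu_i$ makes $r\mapsto\Gc(A,\dots,A)$ a precocyclic cochain complex. Let $CC(A,\Gc)$ be the total complex of its cyclic bicomplex. We also allow $\Gc$ to be a non-negatively graded cochain complex of lax contratraces, and totalize once more. A multiplicative equivalence $A\to A'$ induces a quasi-isomorphism for each $r$, and hence on $CC$.

Fix a fine covering $P$ in degree $0$, and put
$$K=K_P,\qquad\widetilde X=KXK.$$
Applying $\epsilon$ to the two middle copies of $K$ gives associative maps $\widetilde X\widetilde Y\to\widetilde{XY}$. So $\widetilde A$ has an associative product if $A$ does, and $\widetilde A\to A$ is multiplicative.

\begin{definition}\label{hc}
For any algebra $A$ in $\Cc$, let $HC^n_\Cc(A,\Gc)=H^nCC(\widetilde A,\Gc)$.
\end{definition}

For a second choice $P'$, the inclusions $P\to P\oplus P'\leftarrow P'$ identify the resulting groups, by Lemma \ref{absorb}(ii). The sum of three coverings shows that these identifications are transitive.

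\subsection{Comparison with the earlier definition}
For any covering $R$, the complex $AR$ has the associative product $ARAR\to AAR\to AR$.

\begin{proposition}\label{compare}
Let $\Fc$ be a left exact symmetric $2$-contratrace on $\Cc$, and let $A$ be an algebra.
\begin{enumerate}[(i)]
\item For every fine covering $S$ in $\bimod_\Cc A$, we have $HC^n_\Cc(A,\Fc)\simeq HC^n(C^\bullet(S,\Fc_A))$. In particular, Definition \ref{hc} agrees with that of \cite{s1} when $A$ is admissible.
\item We have $HC^n_\Cc(A,\Fc)\simeq H^nCC(AP,\Fc)$, naturally in $A$ and compatibly with any finite grading of $A$.
\item For algebras $A'$ in $\bimod_\Cc A$, we have $HC^n_{\bimod_\Cc A}(A',\Fc_A)\simeq HC^n_\Cc(A',\Fc)$, naturally in $A'$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $b$-complex of $C^\bullet(S,\Fc_A)$ is $\Fc_A(K_S)$. Its $b'$-complex is $\Fc_A(U_S\ot_AS)$, which is acyclic by Lemma \ref{absorb}(i). By Lemma \ref{absorb}(ii), a map of fine coverings therefore induces a quasi-isomorphism on every column of the cyclic bicomplex. Using $S\to S\oplus S'\leftarrow S'$, we see that all fine coverings give the same cyclic cohomology.

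Now $AKKA$ is a fine covering by Lemma \ref{exist}(ii). By (C), with $V=AK$ and $W=KA$, it gives the precocyclic object of $\widetilde A$. This proves (i).

Similarly, (C) with $V=AR$ and $W=A$ shows that $ARA$ gives the precocyclic object of $AR$. We obtain quasi-isomorphisms
$$CC(AP,\Fc)\leftarrow CC(A(P\oplus KK),\Fc)\to CC(AKK,\Fc)\simeq CC(\widetilde A,\Fc).$$
They are natural and homogeneous, which proves (ii).

For (iii), use the covering $APA$ in $\bimod_\Cc A$. Since $A'\ot_A(APA)\ot_AA'=A'PA'$, fact (B) shows that both sides are computed by $C^\bullet(A'PA',\Fc_{A'})$.
\end{proof}

\begin{remark}
By (i), $HC^n_\Cc(A,\Fc)$ depends only on the pair $(\bimod_\Cc A,\Fc_A)$. It is therefore Morita invariant for all algebras. If $\Cc$ has enough projectives, then every algebra is in fact admissible: take $P$ projective and apply Lemma \ref{exist}(iii) to $APA\to A$.
\end{remark}

\subsection{Square-zero extensions}
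Given objects $X_0,\dots,X_s$, let $A=\id\oplus X_0\oplus\dots\oplus X_s$, with zero product on $X_0\oplus\dots\oplus X_s$. Counting the occurrences of each $X_a$ grades its cyclic cohomology by $\mathbb{N}^{s+1}$. We call the summand of weight $(1,\dots,1)$ the \emph{multilinear part}.

\begin{lemma}\label{squarezero}
For a left exact symmetric $2$-contratrace $\Fc$, the multilinear part of $HC^n_\Cc(A,\Fc)$ is naturally isomorphic to
$$\bigoplus_\pi H^{n-s}\Fc(X_0KX_{\pi(1)}K\cdots X_{\pi(s)}K),$$
where $\pi$ runs over the permutations of $\{1,\dots,s\}$.
\end{lemma}
\begin{proof}
Use Proposition \ref{compare}(ii). The multilinear part of $\Fc((AP)^{\ot r+1})$ is a sum over the ways of placing the $X_a$ in distinct slots, the other slots containing $\id$. The cyclic group of order $r+1$ permutes these summands freely. So, over any $k$, the rows of the cyclic bicomplex are exact except at the left end, and we may compute with the complex $\ker(1-\lambda)$.

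This kernel projects isomorphically onto the sum of the terms with $X_0$ in slot $0$. The projection commutes with $b$, because every face keeps $X_0$ in slot $0$. The terms in question are
$$\Fc(X_0P^{\ot a_0+1}X_{\pi(1)}P^{\ot a_1+1}\cdots X_{\pi(s)}P^{\ot a_s+1}),\qquad a_0+\dots+a_s=r-s.$$
The $i$th face applies $d$ to the $i$th copy of $P$, except that it is zero when this copy is alone in its block. For each $\pi$ we thus obtain the stated complex, shifted by $s$, up to a constant sign on the differential of each copy of $K$.
\end{proof}

\section{Higher pullbacks}

\subsection{The case of a monoidal functor}\label{monoidal}
Let $F:\Cc\to\Ec$ be a right exact monoidal functor. Keep $P$, $K$ and $\widetilde X$ for $\Cc$. Choose a fine covering $Q$ in degree $0$ for $\Ec$, and put $L=K_Q$ and $\widehat Y=LYL$. A lax contratrace $\Gc$ on $\Ec$ has the pullback $F^*\Gc(X_0,\dots,X_r)=\Gc(FX_0,\dots,FX_r)$.

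\begin{definition}
The \emph{derived pullback} of $\Gc$ is the complex of lax contratraces
$$\RR F^*\Gc(X_0,\dots,X_r)=\Gc(\widehat{FX_0},\dots,\widehat{FX_r}).$$
Its maps $\mu_i$ combine those of $\Gc$ with $\widehat{FX}\,\widehat{FY}\to\widehat{F(XY)}$. The \emph{higher pullbacks} are the lax contratraces $\RR^qF^*\Gc=H^q(\RR F^*\Gc)$.
\end{definition}

By Lemma \ref{absorb}(ii), the higher pullbacks do not depend on $Q$. The augmentations $\widehat Y\to Y$ give a map $F^*\Gc\to\RR F^*\Gc$.

\begin{proposition}\label{derived}
For every algebra $A$ in $\Cc$ there are a natural isomorphism $HC^n_\Cc(A,\RR F^*\Gc)\simeq HC^n_\Ec(FA,\Gc)$ and a natural first quadrant spectral sequence
$$E_1^{p,q}=CC^p(\widetilde A,\RR^qF^*\Gc),\qquad E_2^{p,q}=HC^p_\Cc(A,\RR^qF^*\Gc)\Longrightarrow HC^{p+q}_\Ec(FA,\Gc).$$
If $\Gc$ is a left exact symmetric $2$-contratrace, then $F^*\Gc\simeq\RR^0F^*\Gc$.
\end{proposition}
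\begin{proof}
The complexes $CC(\widetilde A,\RR F^*\Gc)$ and $CC(\widehat{F\widetilde A},\Gc)$ are totalizations of the same multicomplex. Since $F$ preserves epimorphisms, $FP$ is a covering, though perhaps not a fine one, and $FK=K_{FP}$. As $L$ is fine, Lemma \ref{absorb}(i) shows that the multiplicative map
$$\widehat{F\widetilde A}=L\,K_{FP}\,(FA)\,K_{FP}\,L\longrightarrow L\,(FA)\,L=\widehat{FA}$$
is an equivalence. This gives the isomorphism.

The spectral sequence is that of the double complex $CC^p(\widetilde A,(\RR F^*\Gc)^q)$. Its first page is as stated because $CC^p(\widetilde A,-)$ is exact, being built from evaluations by finite sums and filtered colimits.

Finally, $H_0(L)=\id$ at every level, by Lemma \ref{exist}(iii). Right exactness of $\ot$ gives $H_0(\widehat{Y_0}\cdots\widehat{Y_r})=Y_0\cdots Y_r$, and a left exact $\Gc$ turns this cokernel into a kernel.
\end{proof}

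We obtain a natural comparison map
$$\theta^n_A:HC^n_\Cc(A,F^*\Gc)\to HC^n_\Cc(A,\RR F^*\Gc)\simeq HC^n_\Ec(FA,\Gc).$$
Explicitly, it is induced by $F\widetilde A\leftarrow\widehat{F\widetilde A}\to\widehat{FA}$. In particular it respects finite gradings of $A$.

We will need one special value of $\theta$. Let $e\in\Gc(\id)$ satisfy $\mu_0e=\mu_1e$ in $\Gc(\id,\id)$, so that it is a $0$-cocycle of $CC(\id,\Gc)$. Pulling back along the augmentations gives classes
$$e_P\in HC^0_\Cc(\id,F^*\Gc)\subset\Gc(F(PP)),\qquad e_Q\in HC^0_\Ec(\id,\Gc)\subset\Gc(QQ).$$
The maps defining $\theta$ commute with the augmentations, so
\begin{equation}\label{unitclass}
\theta^0_\id(e_P)=e_Q.
\end{equation}

Say that $F$ is \emph{cofinal} if every cover in $\Ec$ is refined by $FR$ for some cover $R$ in $\Cc$.

\begin{proposition}\label{cofinal}
The maps $\theta^n_A$ are isomorphisms for all $n$, all $A$ and all lax contratraces $\Gc$ if and only if $F$ is cofinal. If $F$ has an exact right adjoint, then it is cofinal.
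\end{proposition}
\begin{proof}
A cofinal $F$ preserves fine systems, directly from the definitions. So $F\widetilde A$ is fine, and $\widehat{F\widetilde A}\to F\widetilde A$ is an equivalence by Lemma \ref{absorb}(i).

Conversely, let $d:S\to\id$ be a cover in $\Ec$. Define a lax contratrace by
$$\Gc(Y)=\Hom(Y,\id)/d\circ\Hom(Y,S)$$
in one variable, and by zero in more variables. Let $e$ be the class of $Id_\id$. Since $Q$ is fine, some $Q_j$ refines $S$, so $e_Q=0$. If $\theta^0_\id$ is injective, then $e_P=0$ by \eqref{unitclass}. This says that some $F(P_iP_i)$ refines $S$.

If $F$ has an exact right adjoint $G$, then $R=GS\times_{G\id}\id$ is a cover, and $FR\to FGS\to S$ is a map over $\id$.
\end{proof}

\subsection{Shapiro's lemma in general}
Let $\Nc$ be given by $F:\Cc\to\Ec=\bimod_\Dc B$, and let $\Fc$ be a left exact symmetric $2$-contratrace on $\Dc$. Put $\RR\Nc^*\Fc=\RR F^*(\Fc_B)$ and $\RR^q\Nc^*\Fc=\RR^qF^*(\Fc_B)$. Proposition \ref{compare}(iii) identifies $HC^n_\Ec(FA,\Fc_B)$ with $HC^n_\Dc(\Nc_*A,\Fc)$, so the comparison map becomes
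$$\theta_A^n:HC^n_\Cc(A,\Nc^*\Fc)\to HC^n_\Dc(\Nc_*A,\Fc).$$

\begin{theorem}\label{main}
Let $\Nc$ be a $(\Cc,\Dc)$-bimodule and $\Fc$ a left exact symmetric $2$-contratrace on $\Dc$.
\begin{enumerate}[(a)]
\item For every algebra $A$ in $\Cc$ there is a natural isomorphism
$$HC^n_\Cc(A,\RR\Nc^*\Fc)\simeq HC^n_\Dc(\Nc_*A,\Fc),$$
and a natural first quadrant spectral sequence
$$E_2^{p,q}=HC^p_\Cc(A,\RR^q\Nc^*\Fc)\Longrightarrow HC^{p+q}_\Dc(\Nc_*A,\Fc).$$
Here $\RR^0\Nc^*\Fc=\Nc^*\Fc$, and the edge map is $\theta_A$.

\item For each $n\ge0$ the following are equivalent.
\begin{enumerate}[(1)]
\item For every algebra $A$, the map $\theta^m_A$ is bijective for $m\le n$ and injective for $m=n+1$.
\item The map $\theta^n_A$ is surjective for every square-zero extension $A=\id\oplus X$.
\item $\RR^q\Nc^*\Fc(X_0,\dots,X_r)=0$ for all fine systems $X_0,\dots,X_r$, whenever $q\ge1$ and $q+r\le n$.
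\end{enumerate}

\item These conditions hold for all $n$ if $F$ is cofinal, and in particular if $F$ has an exact right adjoint.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (a) and (c) are Propositions \ref{derived} and \ref{cofinal}, applied to $\Fc_B$. In (b), it is clear that (1) implies (2).

Assume (3). The terms of $\widetilde A$ are fine, and $E_1^{p,q}$ is a finite sum of values of $\RR^q\Nc^*\Fc$ on $(r+1)$-tuples of these terms, with $r\le p$. Hence $E_1^{p,q}=0$ for $q\ge1$ and $p+q\le n$. So only the bottom row contributes in total degrees up to $n$. Moreover, from the second page on, no nonzero differential reaches that row in degrees up to $n+1$. This is (1).

Assume (2), and let $q,r,X_0,\dots,X_r$ be as in (3). Put $s=n-q\ge r$, and $X_a=\id$ for $r<a\le s$. At each level we have the square-zero extension $A=\id\oplus X_0\oplus\dots\oplus X_s$, and $FA$ is the corresponding extension in $\Ec$. The maps $\theta^n_A$ are surjective, natural and homogeneous. They therefore remain surjective on the multilinear parts and on the colimit of these over the levels. By Lemma \ref{squarezero} we get a surjection
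\begin{multline*}
\bigoplus_\pi H^q(\Nc^*\Fc)(X_0KX_{\pi(1)}K\cdots X_{\pi(s)}K)\\
\longrightarrow\bigoplus_\pi H^q\Fc_B(FX_0\,L\,FX_{\pi(1)}\,L\cdots FX_{\pi(s)}\,L),
\end{multline*}
where the products in the target are taken in $\Ec$.

Each initial product $X_0X_{\pi(1)}\cdots X_{\pi(l)}$ is right fine, since $X_0$ is fine and every other factor is fine or $\id$. By Lemma \ref{absorb}(i), we may thus delete the copies of $K$ in the source one at a time, from left to right. What remains lies in degree $0$. As $q\ge1$, the source vanishes, and so does the target. Taking $\pi=Id$ gives
$$H^q\Fc_B(FX_0\,L\cdots FX_{r-1}\,L\,FX_r\,L^{\ot s-r+1})=0.$$
On the other hand, moving the first $L$ to the end by $\tau$ gives
$$\RR^q\Nc^*\Fc(X_0,\dots,X_r)\simeq H^q\Fc_B(FX_0\,L^{\ot2}\cdots FX_r\,L^{\ot2}).$$
These two groups are isomorphic, because Lemma \ref{absorb}(i) provides an equivalence $L^{\ot a}\to L$ for every $a\ge1$. This proves (3).
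\end{proof}

\begin{remark}
Let $k$ be an infinite field. Rescaling the $X_a$ gives an action of $(k^\times)^{s+1}$ on $A$, whose eigenspaces in cohomology are the weight spaces. Any map that is natural in $A$ is then homogeneous. So the proof shows that the existence of \emph{any} surjection $HC^n_\Cc(A,\Nc^*\Fc)\to HC^n_\Dc(\Nc_*A,\Fc)$, natural in $A$, implies (3).
\end{remark}

\subsection{When one variable is enough}
We return to the notation of Section \ref{monoidal}.

\begin{proposition}\label{honest}
Let $\Fc$ be a symmetric $2$-contratrace on $\Ec$. Suppose that $Q\ot FX$ is right fine for every $X$ in $\Cc$. Then each $\RR^qF^*\Fc$ is a symmetric $2$-contratrace, and
$$\RR^qF^*\Fc(X)\simeq H^q\Fc(L\ot FX).$$
The hypothesis holds if $\Cc$ is rigid, if $\Ec$ is braided, or if $Q$ is an object such that every $Q\ot FX$ is projective.
\end{proposition}
\begin{proof}
Let $Y=FX$ and $Y'=FX'$. The complex $LY$ is right fine. By Lemma \ref{absorb}(i), the maps $LYL\to LY$ and $LYLLY'L\to LYY'L$ are equivalences. The first gives the formula. The second shows that the $\mu_i$ are invertible on cohomology, so Section \ref{laxsection} applies.

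The projective case is clear, and in the braided case $QY\simeq YQ$. If $\Cc$ is rigid, then $Y$ has a dual $Y^*$. Given a cover $S$, let $S'$ be the pullback of the epimorphism $YSY^*\to YY^*$ along the coevaluation. Then $S'$ is a cover, and $S'Y\to YSY^*Y\to YS$ is a map over $Y$. So a lift $Q_j\to Q_iS'$ of a transition map gives a lift $Q_jY\to Q_iYS$.
\end{proof}

Under this hypothesis only $r=0$ need be checked in condition (3), since products of fine systems are fine. The next lemma often allows the second page to be written entirely in terms of the coefficients of \cite{s1}.

\begin{lemma}\label{leftexact}
Suppose that $\Cc$ has enough projectives, and that $XYX'$ is projective whenever $X$ and $X'$ are. Then every symmetric $2$-contratrace $\Gc$ on $\Cc$ agrees on projectives with a left exact one, $\overline\Gc$. We have $HC^n_\Cc(A,\Gc)\simeq HC^n_\Cc(A,\overline\Gc)$, and $\Gc$ vanishes on all fine systems if and only if $\overline\Gc=0$.
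\end{lemma}
\begin{proof}
Put $\overline\Gc(X)=\ker(\Gc(X')\to\Gc(X''))$ for a projective presentation $X''\to X'\to X\to0$. Both $\overline\Gc(XY)$ and $\overline\Gc(YX)$ are left exact in each variable, and products of projectives are projective. Hence $\tau$ extends uniquely from pairs of projectives, and its identities persist.

Choose $P$ projective. Then $\widetilde A$ consists of projectives, so the two cohomologies agree. Finally, projectives are fine, while for a fine system $X$ and each $i$ some transition map $X_j\to X_i$ factors through the projective $PX_iP$.
\end{proof}

\subsection{Some applications and examples}
Here $k$ is a field and antipodes are bijective. For a Hopf algebra $H$, the representable symmetric $2$-contratraces $\Hom_H(-,M)$ on $H$-modules correspond to the stable anti-Yetter-Drinfeld contramodules $M$; see \cite[\S5.3]{s1} and \cite{s2}. Write $HC^n_H(A,M)$ for the resulting cohomology.

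\begin{corollary}\label{hopf}
Let $H'\to H$ be any Hopf algebra map, and $M$ a stable anti-Yetter-Drinfeld contramodule over $H'$. Then each $\Ext^q_{H'}(H,M)$ is such a contramodule over $H$. For every $H$-module algebra $A$ there is a spectral sequence
$$E_2^{p,q}=HC^p_H(A,\Ext^q_{H'}(H,M))\Longrightarrow HC^{p+q}_{H'}(A,M).$$
The edge map $HC^m_H(A,\Hom_{H'}(H,M))\to HC^m_{H'}(A,M)$ is bijective for all $A$ and all $m\le n$ if and only if $\Ext^q_{H'}(H,M)=0$ for $1\le q\le n$.
\end{corollary}
\begin{proof}
Projective modules over a Hopf algebra form a two-sided tensor ideal, so Proposition \ref{honest} and Lemma \ref{leftexact} apply to the restriction functor. Take $Q=H'$. The counit splits over $k$, so $L$ is a projective resolution of $k$. The $q$th higher pullback is therefore $X\mapsto\Ext^q_{H'}(X,M)$. On free, hence on projective, $H$-modules this is naturally $\Hom_H(X,\Ext^q_{H'}(H,M))$. Now apply Theorem \ref{main}.
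\end{proof}

If $M$ is the dual of a stable anti-Yetter-Drinfeld module, then these $\Ext$ groups are dual to $\Tor$ groups. For such coefficients, flatness of $H$ over $H'$ already gives \eqref{shapiro}.

\begin{example}
Let $\Dc=\vect$ and $\Fc=(-)^*$, so that $\Fc_B=HH_0(B,-)^*$. With $Q=B\ot_kB$, the complex $L$ is the bar resolution. Hence for any $F$,
\begin{equation}\label{hh}
\RR^q\Nc^*\Fc(X_0,\dots,X_r)=HH_q(B,FX_0\ot_B^{\mathbb L}\cdots\ot_B^{\mathbb L}FX_r)^*.
\end{equation}
For $\Cc=\vect$ and $FX=X\ot B$, the map $\theta$ is therefore always an isomorphism if and only if $HH_q(B)=0$ for all $q>0$. This fails for $B=k[x]$. It holds for the algebra $\Lambda$ of upper triangular $2\times2$ matrices, although $\Lambda$ is not separable and so the right adjoint of $F$ is not exact.
\end{example}

\begin{example}\label{many}
The algebra $\Lambda$ has a simple left module $V$ and a simple right module $W$ such that $\Tor^\Lambda_\bullet(W,V)$ is $k$, placed in degree $1$. Fix $m\ge2$ and put
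$$B=\prod_{i\in\mathbb{Z}/m}\Lambda,\qquad Y=\bigoplus_{i\in\mathbb{Z}/m}V_i\ot_kW_{i+1},$$
where a subscript indicates the factor that acts. Let $\Cc$ consist of the finite dimensional $\mathbb{N}$-graded vector spaces, and let $F$ send the line in degree $j$ to $Y^{\ot_Bj}$. This bimodule is zero for $j\ge2$.

For $j\ge1$, the Hochschild homology of $B$ with coefficients in the $j$th derived tensor power of $Y$ is
$$\bigoplus_{i_1,\dots,i_j}\ \bigotimes_{a\in\mathbb{Z}/j}\Tor_\bullet^B(W_{i_a+1},V_{i_{a+1}}).$$
It is $k^m$ in degree $j$ if $m$ divides $j$, and is zero otherwise. By \eqref{hh}, all the pullbacks with $q\ge1$ vanish in fewer than $m$ variables, and the least value of $q+r$ with a nonzero group occurs at $q=m$, $r=m-1$. All objects of $\Cc$ are fine. So $\theta^n_A$ is bijective for all $A$ when $n\le2m-2$, while $\theta_A^{2m-1}$ fails to be surjective for some $A$.
\end{example}

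\begin{example}
Let $k$ be algebraically closed, $G$ a connected reductive group, $\Bo$ a Borel subgroup and $\lambda$ a dominant weight, with the conventions of \cite{j}. Let $F$ be restriction of rational modules, and $\Fc=\Hom_\Bo(-,k_\lambda)$, with $\tau$ given by the flip. The right adjoint $\Ind_\Bo^G$ is not exact unless $G$ is a torus. Nevertheless, for every rational $G$-algebra $A$,
$$HC^n_{Rep(G)}(A,\Hom_G(-,\Ind_\Bo^Gk_\lambda))\simeq HC^n_{Rep(\Bo)}(A,\Hom_\Bo(-,k_\lambda)).$$

To see this, take $P=(V^*)$, where $V$ runs over the finite dimensional submodules of $\Oc(G)$ containing $1$. This system is fine because the functor $\varinjlim\Hom_G(V^*,Y)\simeq Y$ is exact in $Y$. Define $Q$ in the same way for $\Bo$. For a $G$-module $X$, let $X^\circ$ be the union of the duals of its finite dimensional quotients. A $\Bo$-map from $X$ to a finite dimensional module $W$ factors through the finite dimensional $G$-module $\Ind_\Bo^GW$. Hence
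$$\Fc(L\ot FX)=(X^\circ\ot k_\lambda\ot\Oc(\Bo)^{\ot\bullet+1})^\Bo,$$
and $\RR^qF^*\Fc(X)=H^q(\Bo,X^\circ\ot k_\lambda)$ by Proposition \ref{honest}. It follows that
$$\RR^qF^*\Fc(PX)=H^q(\Bo,\Oc(G)\ot X^\circ\ot k_\lambda)\simeq X^\circ\ot R^q\Ind_\Bo^Gk_\lambda.$$
This is zero for $q>0$ by Kempf's vanishing theorem; see \cite[I.4.10, II.4.5]{j}. Now let $X$ be a fine system and $q>0$. Every element of $\RR^qF^*\Fc(X_i)$ dies on some $P_lX_i$, and hence on some $X_j$. So condition (3) holds for all $n$.
\end{example}

\section{A converse for finite tensor categories}
Let $k$ be algebraically closed and $F:\Cc\to\Ec$ an exact monoidal functor between finite tensor categories. Its right adjoint is exact if and only if $F$ preserves projectives. We use the following facts from \cite{eo,egno}. Projectives are the same as injectives, and they form a tensor ideal. The subquotients of the objects $FX$ form a finite tensor category $\Ec'\subset\Ec$, and $F:\Cc\to\Ec'$ preserves projectives \cite[Theorem 2.5]{eo}. The Drinfeld center of $\Ec$ is a finite tensor category whose forgetful functor to $\Ec$ is surjective, and so preserves projectives as well.

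\begin{lemma}\label{factor}
If a nonzero morphism of $\Ec'$ factors through a projective object of $\Ec$, then $F:\Cc\to\Ec$ preserves projectives.
\end{lemma}
\begin{proof}
By duality we may assume that the morphism is $\id\to W$. It factors through an injective object, so it extends to the injective hull $I$ of $\id$ in $\Ec$. The extension is nonzero on the simple socle, so $I$ embeds in $W$ and lies in $\Ec'$. Any projective $Z$ of $\Ec'$ is then a summand of $I^*IZ$, and is therefore projective in $\Ec$.
\end{proof}

\begin{theorem}\label{finite}
The following are equivalent.
\begin{enumerate}[(i)]
\item The right adjoint of $F$ is exact.
\item The maps $\theta^n_A$ are isomorphisms for all $n$, all $A$ and all symmetric $2$-contratraces on $\Ec$, left exact or not.
\end{enumerate}
Suppose that $\Ec$ admits a natural isomorphism $Y\simeq Y^{**}$, not necessarily monoidal; for example, $\Ec$ may be pivotal or braided. Then these are also equivalent to:
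\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item The map $\theta^1_A$ is surjective for all $A$ and all left exact symmetric $2$-contratraces on $\Ec$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{cofinal}, (i) implies (ii) and (iii). For the converses, take $P$ and $Q$ to be projective objects, and consider the coends
$$\Tc(Z_0,\dots,Z_r)=\int^{Y_0,\dots,Y_r\in\Ec}\bigotimes_{i\in\mathbb{Z}/(r+1)}\Hom(Y_iZ_i,Y_{i+1}).$$
Composition of two adjacent factors is an isomorphism by the Yoneda lemma. Let the $\mu_i$ be the inverses of these compositions, and let $t$ relabel the factors. Associativity of composition gives the precocyclic relations, so $\Tc$ is a symmetric $2$-contratrace. Projectives form a tensor ideal, so the same construction applies to morphisms modulo those that factor through projectives. It gives a symmetric $2$-contratrace $\underline\Tc$ that vanishes on projectives.

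\medskip
\emph{(ii) implies (i).} Suppose that (i) fails. Let $e\in\underline\Tc(\id)$ be the class of $Id_\id$. It satisfies $\mu_0e=\mu_1e$ since $\tau_{\id,\id}=Id$, and $e_Q=0$. By \eqref{unitclass} it suffices to show that $e_P\ne0$ in $\underline\Tc(Z)$, where $Z=F(PP)$.

Let $P'$ be the projective cover of $\id$ in $\Ec'$, and let $g:P'\to P'Z$ be a section of $Id\ot d$. For $Y\in\Ec$, let $V(Y)$ be the quotient of $\Hom(P',Y)$ by the maps that are killed by every morphism from $Y$ to an object of $\Ec'$. By Lemma \ref{factor}, the functor $V$ vanishes on projectives.

A morphism $f:YZ\to Y'$ induces a map $V(Y)\to V(Y')$ by $\phi\mapsto f(\phi\ot Id)g$. This is well defined because, for $W\in\Ec'$, a morphism $YZ\to W$ is the same as a morphism from $Y$ to $WZ^*\in\Ec'$. The construction is natural in $Y$ and $Y'$, and gives zero if $f$ factors through a projective. Taking the trace for $Y=Y'$ therefore defines a linear functional on $\underline\Tc(Z)$. The class $e_P$ is represented by $d:\id\ot Z\to\id$, which induces the identity of $V(\id)=k$. The functional takes the value $1$ on it, so $e_P\ne0$.

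\medskip
\emph{(iii) implies (i).} By duality, a $2$-contratrace structure on $\Hom(-,M)$ is a family of isomorphisms ${}^*X\ot M\simeq M\ot X^*$, natural and multiplicative in $X$. Since $\ot$ is exact, the objects with such a structure form an abelian category $\mathcal Z$, with an exact faithful forgetful functor to $\Ec$. The Drinfeld center acts on $\mathcal Z$ by tensor product. The maps $\tau_{X,\id}$ are represented by an automorphism $\sigma$ of $M$, natural in $M\in\mathcal Z$. The identity $\tau_{XY,\id}=\tau_{Y,X}\tau_{X,Y}$ shows that $\sigma$ is a morphism of $\mathcal Z$, and that $M$ is symmetric exactly when $\sigma=Id$.

The complex $L$ is a projective resolution of $\id$. Indeed, $QU_Q$ is contractible by the proof of Lemma \ref{absorb}, and $Q\ot-$ is exact and faithful. So (iii), Theorem \ref{main} and Proposition \ref{honest} give $\Ext^1_\Ec(FP,M')=0$ for every symmetric $M'\in\mathcal Z$. Filtering by the kernels of $(\sigma-Id)^j$, we get the same vanishing whenever $\sigma$ is unipotent on $M'$.

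Now apply Lemma \ref{leftexact} to $\Tc$. For projective $Z$, the space $\Tc(Z)$ is finite dimensional, since every map $YZ\to Y$ lifts to a sum of copies of a projective generator covering $Y$. Hence $\overline\Tc$ is represented by a symmetric $M\in\mathcal Z$. The assumed isomorphism gives ${}^*Y\simeq Y^*$, and so evaluation gives dinatural maps
$$\Hom(YZ,Y)=\Hom(Z,{}^*Y\ot Y)\to\Hom(Z,\id).$$
For $Y=\id$ this map is invertible. Thus $\Hom(-,\id)$ is a direct summand of the functor $\Tc$, and $\id$ is a direct summand of $M$ in $\Ec$.

Choose an epimorphism $\Omega\to\id$ in the Drinfeld center, with $\Omega$ projective. Let $\Pi$ be the summand of $\Omega\ot M\in\mathcal Z$ on which $\sigma$ is unipotent. It is projective in $\Ec$. It maps onto $M$, because the other generalized eigenspaces map to zero. On the kernel $M'$ of $\Pi\to M$ the map $\sigma$ is unipotent, so $\Ext^1_\Ec(FP,M')=0$. Therefore $FP\to\id\to M$ lifts to $\Pi$. Composing with the retraction $M\to\id$, we see that the nonzero map $FP\to\id$ factors through $\Pi$. Lemma \ref{factor} now gives (i).
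\end{proof}

\begin{remark}
The use of a possibly non-monoidal isomorphism $Y\simeq Y^{**}$ is borrowed from the proof, given in \cite{eo} following Lorenz, that the Cartan matrix of a non-semisimple finite tensor category with such an isomorphism is degenerate. We do not know whether (iii) implies (i) without it. Theorem \ref{main} does not depend on this question.
\end{remark}

\end{document}
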